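# Segregated rotating waves on the circle: sharp existence, uniqueness and long-time behaviour without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong competition limit of a competition–diffusion system on a circle. Spadaro, Verzini and Zilio classified its equivariant rotating waves for identical species under an "enhanced KPP" condition, and asked whether that condition can be removed. For arbitrary KPP reactions and arbitrary competition coefficients, we give an explicit necessary and sufficient condition for the existence of a rotating wave. The wave is unique when the per capita growth rates are concave, in particular for logistic reactions. The enhanced KPP condition cannot be removed: for some strictly concave reaction there are three different speeds. Finally, every solution that keeps its components for all time approaches the rotating waves if any exist, and tends to zero otherwise.

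## 1. Introduction

### The problem

Consider on $\mathbb R/L\mathbb Z$ the system
$$\partial_tu_i-\partial_{xx}u_i=f_i(u_i)-\beta u_i\sum_{j\ne i}a_{ij}u_j .$$
Its limit as $\beta\to\infty$ is the free boundary problem (see [DWZ], [SVZ])
$$
\begin{cases}
\partial_tu_i=\partial_{xx}u_i+f_i(u_i),\quad u_i>0, & \alpha_{i-1}(t)<x<\alpha_i(t),\\
u_i=u_{i+1}=0,\quad \partial_xu_{i+1}=-\lambda_i\,\partial_xu_i, & x=\alpha_i(t),
\end{cases}\tag{P}
$$
where $\lambda_i=a_{i+1,i}/a_{i,i+1}$. There are $k\ge2$ components, listed in cyclic order; a species may occupy several of them. We treat the $\lambda_i$ as arbitrary positive numbers. Indices are extended to $\mathbb Z$ by $f_{i+k}=f_i$, $\lambda_{i+k}=\lambda_i$, $\alpha_{i+k}=\alpha_i+L$ and $u_{i+k}(x+L,t)=u_i(x,t)$.

In a *solution* of (P), the $\alpha_i$ are $C^1$ with $\alpha_{i-1}<\alpha_i$, each $u_i$ is a classical solution in its strip, and $u_i,\partial_xu_i$ are continuous up to the boundary. A *rotating wave* of speed $\omega\in\mathbb R$ is a solution with
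$$\alpha_i(t)=x_i+\omega t,\qquad u_i(x,t)=U_i(x-\omega t).$$
We remove translations by setting $x_0=0$. A wave is *equivariant* if the $U_i$ are translates of one another.

For a reaction $f$ write
$$q(s)=f(s)/s,\qquad a=q(0)=f'(0),\qquad c(s)=-sq'(s)=q(s)-f'(s).$$
**Every reaction is assumed to satisfy the KPP condition:**

**(K)** $f\in C^1([0,\infty))$, $f(0)=f(K)=0$, $f>0$ on $(0,K)$, $f<0$ on $(K,\infty)$, and $q'<0$ on $(0,K)$.

Two further conditions will appear:

**(E)** $c$ is strictly increasing on $(0,K)$. This is the enhanced KPP condition of [SVZ].

**(C)** $q$ is concave on $[0,K]$.

The reaction $as-bs^\varrho$ satisfies (E) for $\varrho>1$ and (C) for $\varrho\ge2$.

### Previous results

Spadaro, Verzini and Zilio [SVZ, Theorems 1.5 and 1.6] treat the case $f_i=f$, $\lambda_i=\lambda$, under (E). They prove that an equivariant wave exists if and only if $\log^2\lambda<a(L/k)^2-\pi^2$. It is unique among equivariant waves, and its speed increases with $\lambda$. They ask whether (E) can be removed [SVZ, Remark 1.3]. They also describe the long-time behaviour of (P) for unbalanced competition, $\prod\lambda_i\ne1$, as open.

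On an interval with Dirichlet or Neumann conditions, solutions with logistic reactions converge to steady states (Dancer, Wang and Zhang [DWZ]). Boselli [B] extends their free boundary analysis to the circle and, as reported in [SVZ], obtains convergence to steady states in the balanced case. Li and Terracini [LT] prove existence and uniqueness of segregated profiles on a Dirichlet interval, for a common logistic reaction and a prescribed drift.

### New results

Put $a_i=f_i'(0)$ and $S=\sum_{i=1}^k\log\lambda_i$. The threshold condition is
$$
S^2<L^2\min_ia_i\qquad\text{and}\qquad\sum_{i=1}^k\frac{\pi}{\sqrt{a_iL^2-S^2}}<1. \tag{T}
$$
When $\sum\pi/\sqrt{a_i}<L$, define $\omega^*>0$ by $\sum_i\pi/\sqrt{a_i-(\omega^*)^2/4}=L$. Then (T) says that $\omega^*$ is defined and $|S|<\omega^*L/2$.

**Theorem A (classification).**

1. A rotating wave exists if and only if (T) holds.
2. A wave is determined by its speed. If $S=0$, then $\omega=0$. Otherwise $\omega$ has the sign of $S$, and $2|S|/L<|\omega|<\omega^*$.
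3. If every $f_i$ satisfies (C), the wave is unique. Its speed is a $C^1$ function of $(\lambda_1,\dots,\lambda_k,L)$, with $\partial\omega/\partial\lambda_i>0$ for all $i$, and $\partial|\omega|/\partial L<0$ when $S\neq0$.
4. If $f_i=f$ and $\lambda_i=\lambda$ for all $i$, every wave is equivariant. Hence, under (E), the wave of [SVZ] is unique among all rotating waves of (P).

For identical species, (T) is the condition of [SVZ]. Parts 1–3 classify the waves for $f_i(s)=a_is-b_is^2$ with arbitrary positive $a_i,b_i,a_{ij}$.

**Theorem B ((E) cannot be removed).** Let $0<\gamma\le1$. For all small $\varepsilon>0$, the reaction
$$f(s)=s\big(1-\varepsilon+\varepsilon(1+s)^{-\gamma}-\varepsilon^2s\big)$$
satisfies (K), is strictly concave, and has $s^\gamma c(s)$ strictly increasing. Moreover, there are $\ell>0$ and an open interval of values of $\lambda$ for which (P), with $f_i=f$, $\lambda_i=\lambda$ and $L=k\ell$, has equivariant waves of at least three different speeds.

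So (E) is unnecessary for the existence range. For uniqueness, it cannot even be weakened to monotonicity of $s^\gamma c(s)$, however small $\gamma>0$ is.

**Theorem C (long-time behaviour).** Let $(u_i,\alpha_i)$ solve (P) for all $t\ge0$. Extend $u_i$ and $U_i$ by zero.

1. If (T) fails, then $u_i(\cdot,t)\to0$ uniformly for every $i$.
2. If (T) holds, every sequence $t_n\to\infty$ has a subsequence along which, for some rotating wave and all $i$,
$$\dot\alpha_i(t_n)\to\omega,\qquad \alpha_i(t_n)-\alpha_0(t_n)\to x_i,\qquad u_i(\cdot+\alpha_0(t_n),t_n)\to U_i\ \text{ uniformly}.$$
When the wave is unique, for instance under (C), these limits hold as $t\to\infty$.

In [DWZ] and [SVZ], components may disappear at finitely many times. Theorem C applies after the last such time, provided interfaces remain. It does not say which components survive, and it is not a stability statement. We also do not claim uniqueness for non-identical species under (E) alone.

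The main new tool is the pair of inequalities in Proposition 4.

## 2. A single bump

Fix $f$. A *bump* of speed $\omega$ and length $\ell$ is a solution of
$$u''+\omega u'+f(u)=0,\qquad u>0\text{ in }(0,\ell),\qquad u(0)=u(\ell)=0.$$
Let $\ell^0(\omega)=\pi/\sqrt{a-\omega^2/4}$. The following facts are classical. They are proved in [SVZ, Section 2] by arguments that need only (K).

**Lemma 1.** A bump exists if and only if $\omega^2<4a$ and $\ell>\ell^0(\omega)$, and it is then unique. It satisfies $u<K$ and has exactly one critical point $x_*$.

For a bump, set
$$P=u'(0),\quad Q=-u'(\ell),\quad p=\log P,\quad r=\log Q,\quad\sigma=p-r.$$
A bump is determined by $(\omega,p)$ through the initial value problem, with $f$ extended oddly. Its zero at $\ell$ is simple. So the pairs $(\omega,p)$ that give bumps form an open set $\mathcal D$, on which $\ell,r,\sigma$ are $C^1$. Subscripts $\omega,p$ denote partial derivatives in these coordinates. The reflection $x\mapsto\ell-x$ changes $(\omega,\sigma)$ into $(-\omega,-\sigma)$.

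Along a bump we write $q=q(u)$ and $c=c(u)$, and put
$$z=\frac{u'}u,\qquad N=-z'=z^2+\omega z+q,\qquad G=e^{\omega x}(u'^2-uu'')=e^{\omega x}u^2N.$$
The equation gives
$$G'=-e^{\omega x}c\,uu',\qquad G(0)=P^2,\qquad G(\ell)=e^{\omega\ell}Q^2.\tag{1}$$

**Lemma 2.**

(a) $G>0$ on $[0,\ell]$, so $z$ decreases strictly from $+\infty$ to $-\infty$.

(b) If $\omega>0$, $0\le x_1<x_2\le\ell$ and $u(x_1)\ge u(x_2)$, then $G(x_1)<G(x_2)$.

(c) If $\omega=0$, then $\sigma=0$. If $\omega>0$, then $0<\sigma<\omega\ell/2$.

(d) If a sequence of bumps has $(\omega_n,\ell_n)\to(\omega,\ell^0(\omega))$ with $\omega^2<4a$, then $P_n\to0$ and $\sigma_n\to\omega\ell^0(\omega)/2$.

*Proof.* (a) By (1), $G$ is smallest at $x_*$, where it equals $e^{\omega x}uf(u)>0$. (Log-concavity of $u$ also appears in [SVZ].)

(b) Let $\Gamma(s)=\int_{u(x_2)}^s\tau c(\tau)\,d\tau$. Since $u>u(x_2)$ on $(x_1,x_2)$, integrating (1) by parts gives
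$$G(x_2)-G(x_1)=e^{\omega x_1}\Gamma(u(x_1))+\omega\int_{x_1}^{x_2}e^{\omega x}\Gamma(u)\,dx>0 .$$

(c) Multiplying the equation by $u'$ gives $P^2-Q^2=2\omega\int u'^2$. The upper bound is the inequality $G(0)<G(\ell)$ from (b).

(d) The identity $P=\omega u(x_*)+\int_0^{x_*}f(u)$ shows that $P_n$ is bounded. A positive limit point would give a bump of length at most $\ell^0(\omega)$, contrary to Lemma 1. So $P_n\to0$, and $u_n/P_n$ converges in $C^1$ to $e^{-\omega x/2}\sin(\delta x)/\delta$, where $\delta=\sqrt{a-\omega^2/4}$. This gives the limit of $\sigma_n$. ∎

### Variations

Let a dot denote differentiation in a direction $(\dot\omega,\dot p)$, and let $v=\dot u$. With $\mathcal L=\partial_x^2+\omega\partial_x+f'(u)$, we have
$$\mathcal Lu=-cu,\qquad\mathcal Lu'=0,\qquad\mathcal Lv=-\dot\omega u'.$$
The Wronskians $W=e^{\omega x}(u'v'-u''v)$ and $Z=e^{\omega x}(uv'-u'v)$ therefore satisfy
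$$W'=-\dot\omega e^{\omega x}u'^2,\qquad Z'=e^{\omega x}(cuv-\dot\omega uu').\tag{2}$$
Put $\eta=-W/G$ and $B=-Z/G$. Then
$$v=-\eta u+Bu',\qquad v'=-\eta u'+Bu''.\tag{3}$$
Differentiating (3) and using the equation for $v$ gives
$$\eta'=zB',\qquad B'=\frac{\dot\omega z+c\eta}{N}.\tag{4}$$
At the endpoints, $v(0)=0$, $v'(0)=P\dot p$, $v(\ell)=Q\dot\ell$ and $v'(\ell)+u''(\ell)\dot\ell=-Q\dot r$. Hence
$$B(0)=0,\quad\eta(0)=-\dot p,\quad B(\ell)=-\dot\ell,\quad\eta(\ell)=-\dot r.$$

In the direction $(0,1)$ we have $W\equiv P^2$ and $\eta=-P^2/G$, so
$$r_p=e^{2\sigma-\omega\ell},\qquad\ell_p=P^2\int_0^\ell\frac{e^{\omega x}c\,u^2}{G^2}>0,\qquad\sigma_p=-P^2\int_0^\ell\frac{e^{\omega x}c\,uu'}{G^2}.\tag{5}$$
By Lemma 2(c), $r_p=1$ if $\omega=0$, and $0<r_p<1$ if $\omega>0$.

In the direction $(1,0)$, with $v=\partial_\omega u$, (2) gives
$$G(\ell)\sigma_\omega=-G(\ell)r_\omega=\int_0^\ell e^{\omega x}u'^2>0,\qquad G(\ell)\ell_\omega=\int_0^\ell e^{\omega x}\Big(cuv+\frac\omega2u^2\Big).\tag{6}$$

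**Lemma 3.** For fixed $\omega$ with $\omega^2<4a$, the set $\{p:(\omega,p)\in\mathcal D\}$ is an interval unbounded below. The map $p\mapsto\ell$ is an increasing diffeomorphism of this interval onto $(\ell^0(\omega),\infty)$. The function $r$ increases with $p$, and $r\to-\infty$ as $p\to-\infty$.

*Proof.* The map is a bijection by Lemma 1, and it has positive derivative by (5). So its inverse is $C^1$ and increasing. The rest follows from Lemma 2(d) and $r_p>0$. ∎

## 3. The key inequalities

**Proposition 4.** If $f$ satisfies (C), then at every point of $\mathcal D$ with $\omega>0$,
$$\sigma_p<\frac\omega3\,\ell_p\qquad\text{and}\qquad\sigma_\omega>\frac\omega3\,\ell_\omega .$$

The factor $\omega/3$ does not depend on $f$. This will let us add the inequalities over different species.

*Proof of the first inequality.* Let $Y=e^{\omega x}u^3$, so that $Y'=(3z+\omega)Y$. By (5) and $c=u|q'(u)|$,
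$$\frac\omega3\ell_p-\sigma_p=\frac{P^2}3\int_0^\ell H\,Y'\,dx,\qquad H=\frac{|q'(u)|}{G^2}.$$
By Lemma 2(a), $Y$ increases from $0$ to its maximum and then decreases to $0$. For $0<s<\max Y$, let $x_-(s)<x_+(s)$ be the two points where $Y=s$.

Since $\omega>0$, we have $u(x_-)>u(x_+)$. Hence $|q'(u(x_-))|\ge|q'(u(x_+))|>0$ by (C), and $G(x_-)<G(x_+)$ by Lemma 2(b). Therefore
$$\int_0^\ell HY'\,dx=\int_0^{\max Y}\big[H(x_-(s))-H(x_+(s))\big]\,ds>0 .$$

*Proof of the second inequality.* The substitution $u(x)=K\tilde u(\sqrt a\,x)$, $\omega=\sqrt a\,\tilde\omega$ multiplies $\sigma_\omega-\frac\omega3\ell_\omega$ by a positive constant. So we may assume $a=K=1$ and $0<\omega<2$. We work in the direction $(1,0)$, so $v=\partial_\omega u$. The plan is to bound $v$ above by
$$\bar v=\kappa(1-u)-\frac u3+B(x_*)u',\qquad\text{where }\ \kappa=\begin{cases}2,&0<\omega\le1,\\ 1/\omega,&1<\omega<2.\end{cases}$$

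**Step 1: $B(x_*)>0$ and $\eta(x_*)\ge1/3$.** By (2), $W\le0$, so $\eta\ge0$. On $(0,x_*)$ we have $z>0$, and (4) gives $B'>0$ and $\eta'\ge z^2/N$. There we also have $N\le(z+1)^2$. Since $dx=-dz/N$,
$$\eta(x_*)\ge\int_0^\infty\frac{z^2}{(1+z)^4}\,dz=\frac13 .$$

**Step 2: $\mathcal L\bar v\ge-u'$ on $(0,\ell)$.** Fix $x$ and put $\theta=-q'(u)(1-u)/q(u)$. Since $q$ is concave, with $q(0)=1$ and $q(1)=0$, we have
$$0<\theta\le1,\qquad q(u)\ge1-u,\qquad c(u)\ge1-q(u).\tag{7}$$
The tangent line at $u$ gives
$$f(s)\le s\,q(u)\Big[1-\theta+\theta\,\frac{1-s}{1-u}\Big]\qquad(0\le s\le1).\tag{8}$$
Using $\mathcal L1=q-c$ and $c=\theta uq/(1-u)$, we compute
$$\mathcal L\bar v=q\Big[(1-\theta)\kappa+\theta\,\frac{\kappa(1-u)^2+u^2/3}{1-u}\Big]>0.\tag{9}$$
This proves the claim for $x\le x_*$. Now let $x>x_*$.

Suppose $\omega>1$. The function $-u'$ vanishes at $x_*$ and satisfies $(-u')'+\omega(-u')=f(u)$. Hence $-\omega u'\le\max_{[0,1]}f$, and (8) gives
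$$-\omega u'\le q\Big[1-\theta+\frac{\theta}{4(1-u)}\Big].$$
Since $(1-u)^2+\omega u^2/3\ge(1-u)^2+u^2/3\ge1/4$, the right side is at most $\omega\mathcal L\bar v$.

Suppose $\omega\le1$. The energy $u'^2/2+\int_0^uf$ decreases in $x$. With (7) and (8), this gives
$$u'^2\le2\int_u^1f\le q\,(1-u)(2-\theta)\le q^2(2-\theta)^2.$$
On the other hand, $2(1-u)^2+u^2/3\ge1-u$, because $\frac73u^2-3u+1$ has negative discriminant. So (9) gives $\mathcal L\bar v\ge q(2-\theta)\ge-u'$.

**Step 3: $v<\bar v$ on $(0,\ell)$.** Let $h=\bar v-v$, so that $\mathcal Lh\ge0$. By (3) and Step 1,
$$h'(x_*)=0,\qquad h(x_*)=\kappa(1-u(x_*))+\big(\eta(x_*)-\tfrac13\big)u(x_*)>0.$$
Moreover,
$$\big(e^{\omega x}u^2(h/u)'\big)'=e^{\omega x}u\,(\mathcal Lh+ch).$$
Thus, as long as $h>0$, the ratio $h/u$ increases as $x$ moves away from $x_*$ in either direction. So $h$ cannot vanish in $(0,\ell)$.

**Step 4: integration.** Let $J=\int e^{\omega x}u^2$, and let $\langle\cdot\rangle$ denote the mean with weight $e^{\omega x}u^2/J$. Integration by parts gives $\langle z\rangle=-\omega/2$ and $\langle z^2\rangle=\langle q\rangle=:X$. Hence $\omega^2/4<X<1$.

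We have $c(1-u)\le uq$ and $c\ge1-q$ by (7). Also $\int e^{\omega x}cuu'=G(0)-G(\ell)<0$. Steps 1 and 3 therefore yield
$$\frac1J\int_0^\ell e^{\omega x}cuv\le\kappa X-\frac{1-X}3 .$$
By (6),
$$\frac{G(\ell)}J\Big(\sigma_\omega-\frac\omega3\ell_\omega\Big)\ge X-\frac{\omega^2}6-\frac\omega3\Big(\kappa X-\frac{1-X}3\Big).$$
If $\omega>1$, the right side is at least $\frac23X-\frac{\omega^2}6>0$. If $\omega\le1$, it equals
$$\Big(1-\frac{7\omega}9\Big)X+\frac\omega9-\frac{\omega^2}6>\frac\omega{36}(1-\omega)(4+7\omega)\ge0.\qquad∎$$

## 4. Proof of Theorem A

A *chain* of speed $\omega$ is a list of $k$ bumps of speed $\omega$, for $f_1,\dots,f_k$, such that
$$p_{i+1}=r_i+\log\lambda_i\qquad(1\le i<k).$$
Here the index $i$ labels the bump. A rotating wave is a chain of total length $L$ that also satisfies $p_1=r_k+\log\lambda_k$. The recursion below is of the kind used on an interval in [LT].

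**Chains of length $L$.** By Lemma 1, such a chain requires $\sum\ell_i^0(\omega)<L$. This means that $\omega^*$ is defined and $|\omega|<\omega^*$. Fix such an $\omega$.

A chain is determined by $p_1$. By Lemma 3, the admissible values of $p_1$ form an open interval $(-\infty,\hat p)$. On it, all $p_i$ and $\ell_i$ have positive derivative with respect to $p_1$.

As $p_1\to-\infty$, the total length tends to $\sum\ell^0_i(\omega)<L$. As $p_1\uparrow\hat p$, it tends to infinity. Otherwise all the $\ell_i$ would increase to finite limits, and the bumps of those lengths would form a chain with $p_1=\hat p$.

So there is exactly one chain of speed $\omega$ and length $L$. By the implicit function theorem, its parameters are $C^1$ in $(\omega,L,\lambda_1,\dots,\lambda_{k-1})$. Define
$$\Sigma(\omega)=\sum_{i=1}^k\sigma_i=p_1-r_k+\sum_{i<k}\log\lambda_i .$$
Rotating waves correspond bijectively to the solutions $\omega\in(-\omega^*,\omega^*)$ of
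$$\Sigma(\omega)=S.\tag{10}$$

**Parts 1 and 2.** By Lemma 2(c) and reflection, $\Sigma(0)=0$ and $0<\Sigma(\omega)/\omega<L/2$ for $\omega\ne0$.

As $\omega\to\pm\omega^*$, the relations $\ell_i>\ell_i^0(\omega)$ and $\sum\ell_i=L=\sum\ell_i^0(\omega^*)$ force $\ell_i\to\ell_i^0(\omega^*)$. By Lemma 2(d), $\Sigma(\omega)\to\pm\omega^*L/2$.

So the range of $\Sigma$ is exactly $(-\omega^*L/2,\omega^*L/2)$, and parts 1 and 2 follow.

Under (T), the solution set of (10) is compact in $(-\omega^*,\omega^*)$. Hence there is $\delta_0>0$ such that
$$\max_i\max U_i\ge\delta_0\quad\text{for every rotating wave.}\tag{11}$$

**Part 3.** We claim that $\Sigma'(\omega)>0$ for $0\le\omega<\omega^*$. Let dots denote $d/d\omega$ along the chains of length $L$. Then
$$\dot r_i=(r_i)_p\,\dot p_i+(r_i)_\omega,\qquad\dot p_{i+1}=\dot r_i\quad(i<k),\tag{12}$$
where $(r_i)_p>0$ and $(r_i)_\omega<0$. Thus $\dot r_k=\Theta\dot p_1-d$, with $d>0$ and $\Theta=\prod_i(r_i)_p$.

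Suppose $\Sigma'(\omega)\le0$, that is, $(1-\Theta)\dot p_1+d\le0$. If $\omega=0$, then $\Theta=1$, which is a contradiction. If $\omega>0$, then $\Theta<1$, so $\dot p_1<0$. By (12), every $\dot p_i$ is then negative. Proposition 4 gives $\dot\sigma_i>\frac\omega3\dot\ell_i$ for each $i$, and summing yields
$$\Sigma'(\omega)>\frac\omega3\sum_i\dot\ell_i=0 .$$
This contradiction proves the claim.

Together with part 2, the claim gives uniqueness for $S\ge0$. Reflection reverses the order of the components, inverts the $\lambda_i$, and changes the signs of $S$ and $\omega$. It therefore reduces the case $S<0$ to the case $S>0$.

The implicit function theorem applied to (10) gives the $C^1$ dependence. Since $\Sigma$ does not involve $\lambda_k$, we get $\partial\omega/\partial\lambda_k>0$. Cyclic relabelling gives the same for every $\lambda_i$. Finally, for $\omega>0$ we have $\partial_L\Sigma=(1-\Theta)\partial_Lp_1>0$, so $\partial\omega/\partial L<0$.

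**Part 4.** For a wave, $p_{i+1}=r(\omega,p_i)+\log\lambda$ for all $i\in\mathbb Z$. Since $r$ increases with $p$, the sequence $(p_i)$ is monotone. It is also periodic, so it is constant. ∎

## 5. Proof of Theorem B

Here $a=1$, $q'<0$ and $q\to-\infty$, so (K) holds. Also
$$c(s)=\varepsilon c_0(s)+\varepsilon^2s,\qquad c_0(s)=\gamma s(1+s)^{-1-\gamma}.$$
The function $s^\gamma c_0(s)=\gamma\,(s/(1+s))^{1+\gamma}$ increases to $\gamma$. Hence $s^\gamma c$ and $sc$ have positive derivatives. Since $(sc)'=-sf''$, the reaction is strictly concave.

Fix $\omega_0>0$ with $2(2-\gamma)<\omega_0^2<4$, and let $P>0$. At $\varepsilon=0$ the equation is linear. With $\delta=\sqrt{1-\omega^2/4}$, its solution is $Pu_0$, where $u_0=e^{-\omega x/2}\sin(\delta x)/\delta$. It has $G\equiv P^2$, $\ell=\pi/\delta$ and $\sigma=\omega\ell/2$.

The functions $\ell$ and $\sigma$ are smooth in $(\omega,p,\varepsilon)$ near $(\omega_0,\log P,0)$. So at $(\omega_0,\log P)$, as $\varepsilon\to0$,
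$$\ell_\omega\to\frac{\pi\omega_0}{4\delta^3}>0,\qquad\frac{\sigma_\omega}{\ell_\omega}\to\frac{\omega_0}2+\frac{2\delta^2}{\omega_0}=\frac2{\omega_0}.$$
By (5),
$$\frac{\sigma_p}{\ell_p}\to\rho(P):=-\frac{\int_0^{\pi/\delta} e^{\omega_0x}c_0(Pu_0)\,u_0u_0'}{\int_0^{\pi/\delta} e^{\omega_0x}c_0(Pu_0)\,u_0^2}.$$
As $P\to\infty$, $P^\gamma c_0(Pu_0)$ increases to $\gamma u_0^{-\gamma}$. Dominated convergence and integration by parts give
$$\rho(P)\to-\frac{\int e^{\omega_0x}u_0^{1-\gamma}u_0'}{\int e^{\omega_0x}u_0^{2-\gamma}}=\frac{\omega_0}{2-\gamma}>\frac2{\omega_0}.$$

Fix $P$ with $\rho(P)>2/\omega_0$. For all small $\varepsilon>0$, we then have $\ell_\omega>0$ and $\sigma_p/\ell_p>\sigma_\omega/\ell_\omega$ at $(\omega_0,\log P)$.

Let $\ell$ be the length of this bump. For $0\le\omega<\omega^*=2\sqrt{1-\pi^2/\ell^2}$, let $\psi(\omega)$ be the value of $\sigma$ for the bump of speed $\omega$ and length $\ell$. Then
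$$\psi'(\omega_0)=\sigma_\omega-\sigma_p\,\ell_\omega/\ell_p<0 .$$
By Lemma 2,
$$\psi(0)=0<\psi(\omega_0)<\omega^*\ell/2=\lim_{\omega\to\omega^*}\psi(\omega).$$
So $\psi$ takes every value near $\psi(\omega_0)$ at least three times. Each solution of $\psi(\omega)=\log\lambda$ gives an equivariant wave. ∎

## 6. Proof of Theorem C

We glue the components as in [DWZ], but on the real line instead of the circle. Step 2 uses a Dirichlet quotient, a classical device from backward uniqueness [BT]. Step 3 adapts the zero number method for scalar equations on the circle, due to Angenent and Fiedler [AF] and Matano [M]; see also [CM].

Let $M(t)=\max_i\max_xu_i(x,t)$. It is bounded by the maximum principle.

### Step 1. Gluing

Define $m_1=1$ and $m_{i+1}=-m_i/\lambda_i$ for $i\in\mathbb Z$. Put $V=m_iu_i$ on the $i$-th strip. Then $V$ and $V_x$ are continuous, and
$$V(x+L,t)=\mu V(x,t),\qquad\mu=(-1)^ke^{-S}.$$
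The boundary terms on the interfaces cancel. So $V_t=V_{xx}+F$ in distributions, where $F=m_if_i(u_i)=q_i(u_i)V$ on the $i$-th strip. Hence $V\in W^{2,1}_{4,\rm loc}$ for $t>0$.

Near any point, $u_i$ is either $0$ or $(V/m_i)^+$. The chain rule gives $F_x=bV_x$ and $F_t=bV_t$, where $b=f_i'(u_i)$ on the $i$-th strip. Thus $V$, and every linear combination of $V_t$ and $V_x$, solves a problem of the form
$$w_t=w_{xx}+\tilde b(x,t)w,\qquad w(x+L,t)=\mu w(x,t),\qquad\tilde b\in L^\infty.\tag{13}$$
By interior estimates, local bounds on $V$ give local $W^{2,1}_4$ bounds on $V,V_x,V_t$. They therefore give local Hölder bounds on $V,V_x,V_t,V_{xx},V_{xt}$.

### Step 2. Compactness

Let $\nu=S/L$ and $y(\xi,t)=e^{\nu\xi}V(\xi+2\nu t,t)$. Then $y(\xi+L,t)=(-1)^ky(\xi,t)$, the zeros of $y$ are $\xi_i(t)=\alpha_i(t)-2\nu t$, and
$$y_t=y_{\xi\xi}+(A+E-\nu^2)y .$$
Here $A=a_i$ and $E=q_i(u_i)-a_i$ on the $i$-th strip. Both are bounded.

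Below, integrals and the $L^2$ norm $\|\cdot\|$ are taken over an interval of length $L$. Put
$$\hat y=\frac y{\|y\|},\qquad R=\int(\hat y_\xi^2-A\hat y^2),\qquad g=\hat y_{\xi\xi}+(A+R)\hat y,\qquad\bar E=\int E\hat y^2 .$$
Then $\int g\hat y=0$, and
$$\frac d{dt}\log\|y\|=-R-\nu^2+\bar E,\qquad\hat y_t=g+(E-\bar E)\hat y.\tag{14}$$
Since $\hat y$ vanishes where $A$ jumps, the motion of the interfaces does not contribute to $\dot R$. Therefore
$$\dot R=-2\int g\,\hat y_t\le-\|g\|^2+\|E(\cdot,t)\|_\infty^2.\tag{15}$$

We claim that $R$ is bounded for $t\ge1$. Clearly $R\ge-\max a_i$. Consider a time at which $\dot R\ge0$. By (15), $\hat y_{\xi\xi}+R\hat y=g-A\hat y$ is then bounded in $L^2$ by a constant independent of that time. If $R$ is large, variation of constants gives
$$\hat y=C_0\sin(\sqrt R\,\xi+\varphi)+O(R^{-1/2})\quad\text{uniformly on }[0,L].$$
Since $\|\hat y\|=1$, we have $|C_0|\ge1/(2\sqrt L)$. Then $\hat y$ has more than $k$ zeros in $[0,L)$, which is false. So $\dot R<0$ whenever $R$ is large, and the claim follows.

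By (14), $\hat y$ now solves a linear heat equation with bounded potential. Hence $\{\hat y(\cdot,t)\}_{t\ge2}$ is precompact in $C^1$, and for $t\ge2$,
$$\log M(t)=\log\|y(\cdot,t)\|-\nu\xi_0(t)+O(1),\qquad\frac d{dt}\log\|y\|=O(1).\tag{16}$$

For $t_n\to\infty$, set $V_n(x,t)=V(x+\alpha_0(t_n),t+t_n)$. By (16), $|V_n|\le Ce^{C(|x|+|t|)}$ for $t\ge2-t_n$. By Step 1, a subsequence converges locally uniformly on $\mathbb R^2$ to some $\bar V$, together with the derivatives $\partial_x,\partial_t,\partial_{xx},\partial_{xt}$. Taking weak-$*$ limits of the coefficients, we see that $\bar V$ and all combinations of $\bar V_t,\bar V_x$ solve problems of the form (13).

### Step 3. Nonzero limits are rotating waves

We use Angenent's theorem [A] in the following form.

*Let $w\not\equiv0$ solve (13) on an open time interval. The number $\mathcal Z(w,t)$ of zeros of $w(\cdot,t)$ in $[0,L)$ is finite and nonincreasing. It drops strictly across any time at which $w$ has a multiple zero.*

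The periodic version of the theorem applies because $e^{\nu\xi}w(\xi+2\nu t,t)$ is $2L$-periodic and solves a heat equation with bounded potential.

Let $w$ be $V$ or a combination of $V_t$ and $V_x$, and let $\bar w$ be the corresponding limit. *If $\bar w\not\equiv0$, then all zeros of $\bar w(\cdot,t)$ are simple, for every $t$.* To see this, choose $t'<t<t''$ at which $\bar w$ has only simple zeros. By $C^1$ convergence, $\mathcal Z(\bar w,t')$ and $\mathcal Z(\bar w,t'')$ both equal $\lim_{s\to\infty}\mathcal Z(w,s)$. So there is no drop at $t$.

Assume now that $\inf_nM(t_n)>0$, so that $\bar V\not\equiv0$. The zeros of $\bar V(\cdot,0)$ are then simple. Hence they are distinct points $x_i=\lim(\alpha_i(t_n)-\alpha_0(t_n))$.

**Claim.** $\bar V_t$ and $\bar V_x$ are linearly dependent.

Suppose not. Put
$$w^\theta=\cos\theta\,V_t+\sin\theta\,V_x,\qquad D=V_tV_{xx}-V_xV_{xt}.$$
The function $D$ vanishes at a point exactly when some $w^\theta$ has a multiple zero there. Every $\bar w^\theta$ is nontrivial, so the limit $\bar D$ never vanishes. Since $D(x+L,t)=\mu^2D(x,t)$, it follows that $D(\cdot,t_n)$ has no zeros for large $n$.

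For such $n$, $\mathcal Z(w^\theta,t_n)$ is locally constant in $\theta$. It therefore equals $\mathcal Z(V_x,t_n)$, which is eventually independent of $n$. By monotonicity, there is a time $T$, independent of $\theta$, after which every $\mathcal Z(w^\theta,\cdot)$ is constant. So $D$ has a fixed strict sign on $\mathbb R\times(T,\infty)$.

Let $M_1(t)=\max_xu_1(x,t)$. At a maximum point with $t>T$, we have $V_x=0$, $V_{xx}\le0$ and $D=V_tV_{xx}$. So $V_t$ has the sign of $-D$ there. The function $M_1$ is locally Lipschitz, and wherever it is differentiable, its derivative equals $V_t$ at a maximum point. Hence $M_1$ is eventually monotone and has a limit $M_\infty$.

Let $\bar x$ maximize $\bar V(\cdot,0)$ on $(0,x_1)$. Then $\bar V(\bar x,0)=M_\infty>0$. For large $n$, $V_n$ is positive on a fixed disc around $(\bar x,0)$, so this disc lies in the shifted first strip. Thus $\bar V\le M_\infty$ on the disc. It follows that $\bar V_t=\bar V_x=0$ at $(\bar x,0)$, so $\bar D(\bar x,0)=0$. This contradiction proves the claim.

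Since $\bar V_x\not\equiv0$, the claim gives $\bar V_t+\omega\bar V_x=0$ for some $\omega$. Passing to the limit in the equation at $t=0$ shows that $U_i=\bar V(\cdot,0)/m_i$ is a bump of speed $\omega$ for $f_i$ on $(x_{i-1},x_i)$. The transmission conditions hold because $\bar V$ is $C^1$. So the $U_i$ form a rotating wave. Finally,
$$\dot\alpha_i(t_n)=-\frac{V_t}{V_x}(\alpha_i(t_n),t_n)\to\omega .$$

We have shown:

$(*)$ *If $\inf_nM(t_n)>0$, the conclusion of Theorem C(2) holds along a subsequence.*

If (T) fails, there is no wave by Theorem A, so $M(t)\to0$. This proves part 1.

### Step 4. No extinction under (T)

Assume (T), and suppose that $M(t)\to0$. Then $\|E(\cdot,t)\|_\infty\to0$. Define $R_*>-\min a_i$ by
$$\sum_i\frac\pi{\sqrt{a_i+R_*}}=L .$$
Condition (T) says that $R_*<-\nu^2$.

Consider times $s_n\to\infty$ with $\|g(s_n)\|\to0$. Along a subsequence, $R(s_n)\to\bar R$ and $\hat y(\cdot,s_n)\to\Phi$ in $C^1$. Here $\|\Phi\|=1$ and $\Phi''+(\bar A+\bar R)\Phi=0$ for some bounded $\bar A$. So the zeros of $\Phi$ are simple, and its nodal intervals are the limits of those of $\hat y(\cdot,s_n)$.

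On the interval coming from the $i$-th component, $\Phi''+(a_i+\bar R)\Phi=0$. That interval therefore has length $\pi/\sqrt{a_i+\bar R}$. These lengths add up to $L$, so $\bar R=R_*$.

By (15), it follows that for each $\delta>0$ there is $\delta'>0$ such that, for large $t$,
$$|R(t)-R_*|\ge\delta\quad\Longrightarrow\quad\dot R(t)\le-\delta'.$$
Since $R$ is bounded, $R(t)\to R_*$. Then (15) gives $\int_n^{n+1}\|g\|^2dt\to0$, and (14) gives $\int_n^{n+1}\|\hat y_t\|\,dt\to0$.

Choose $s_n\in[n,n+1]$ with $\|g(s_n)\|\to0$. Every subsequence has a further subsequence along which $\hat y(\cdot,t)\to\Phi$ in $L^2$, uniformly for $t\in[n,n+1]$, with $\Phi$ as above. By precompactness, the convergence holds in $C^1$. The zeros of $\Phi$ are isolated and $\xi_0$ is continuous, so $\xi_0(n+1)-\xi_0(n)\to0$. Thus $\xi_0(n)=o(n)$.

Now (14) and (16) give
$$\log M(n)=\big(-R_*-\nu^2+o(1)\big)\,n\to+\infty,$$
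a contradiction. Hence $\limsup M>0$.

Suppose finally that $\liminf M=0$. Take $0<\delta<\min(\delta_0,\limsup M)$, with $\delta_0$ from (11), and times $t_n\to\infty$ with $M(t_n)=\delta$. By $(*)$, there is a wave with $\max_i\max U_i=\delta$, which contradicts (11). So $\liminf M>0$, and $(*)$ proves part 2. ∎

## References

[A] S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988), 79–96.

[AF] S. Angenent and B. Fiedler, *The dynamics of rotating waves in scalar reaction diffusion equations*, Trans. Amer. Math. Soc. 307 (1988), 545–568.

[B] P. Boselli, *On the long time behavior of the segregation limit for a competition-diffusion system with periodic boundary conditions*, Master's thesis, Politecnico di Milano, 2025–26. Our description relies on the opening of its abstract and on [SVZ].

[BT] C. Bardos and L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973), 10–25.

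[CM] X.-Y. Chen and H. Matano, *Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations*, J. Differential Equations 78 (1989), 160–190.

[DWZ] E. N. Dancer, K. Wang and Z. Zhang, *Dynamics of strongly competing systems with many species*, Trans. Amer. Math. Soc. 364 (2012), 961–1005.

[LT] Z. Li and S. Terracini, *Multiple positive solutions near segregated profiles in Lotka-Volterra competition systems with asymmetric interactions*, arXiv:2611.33975.

[M] H. Matano, *Asymptotic behavior of solutions of semilinear heat equations on $S^1$*, in Nonlinear Diffusion Equations and Their Equilibrium States II, Springer, 1988.

[SVZ] G. Spadaro, G. Verzini and A. Zilio, *Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition*, arXiv:2606.28203.
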